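\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\newcommand{\TO}{{\mathcal{T}_\mathcal{O}}}
\newcommand{\T}{{\mathcal{T}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\lc}{\left\lceil}
\newcommand{\rc}{\right\rceil}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{theorem}[pro]{Theorem}

\begin{document}

\title[Optimal bounds for the tangent space]{Optimal bounds for the tangent space of the deformation functor of curves with automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve in characteristic $p$ with an arbitrary finite group of automorphisms, we bound the dimension of the space of first order equivariant deformations in terms of the upper ramification jumps. At a point with wild inertia of order $p^s$, the main terms of the two bounds have ratio $(p^s+1)/(p^s+p^{s-1})$. This is best possible for every $p$ and $s$. We compute the dimension exactly for the Lehr-Matignon curves in all characteristics, and we show that in general it is not determined by the group and its ramification filtrations.
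\end{abstract}

\maketitle

This paper determines how closely the ramification jumps control the first order deformations of a curve with a group action.

Let $X$ be a smooth projective curve of genus at least $2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $G$ be a group of automorphisms of $X$. J.~Bertin and A.~M\'ezard \cite{BM} identified the tangent space of the deformation functor of $(X,G)$ with $H^1(X,G,\T_X)$. Its dimension is the sum of a term given by the Riemann-Roch theorem and of local terms $\dim_k H^1(I,\TO)$. Here $I$ is the inertia group at a wildly ramified point and $\TO=k[[t]]\frac{d}{dt}$.

The dimension is known for cyclic groups \cite{BM,KK}, for weakly ramified actions \cite{CK,KK}, for elementary abelian wild inertia with a single jump \cite{Ko,Ka}, and for groups with cyclic Sylow $p$-subgroups \cite{BW}. For an arbitrary $p$-group, A.~Kontogeorgis \cite[Prop.~2.9, 2.10]{Ko} bounded the local term by means of the Lyndon-Hochschild-Serre spectral sequence, assuming $p\geq 5$. Let $b_1\leq\cdots\leq b_s$ be the lower jumps, counted with multiplicity, and let $h$ be the multiplicity of the first one. Up to rounding, his explicit lower and upper bounds are $(1-\frac1p)hb_1$ and $(1-\frac1p)\sum_j b_j$. Their ratio is unbounded already for groups of order $p^2$.

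We give bounds whose ratio is optimal, with no restriction on the group or on $p$. Let the wild part of $I$ have order $p^s$, let $u_1\leq\cdots\leq u_s$ be the positive \emph{upper} jumps of $I$, and put
\begin{equation}\label{Uc}
U=\Big(1-\frac1p\Big)\sum_{j=1}^s u_j,\qquad c_s=\frac{p^s+1}{p^s+p^{s-1}}>\frac{p}{p+1}.
\end{equation}
Our main result, Theorem \ref{main}, gives
\[
c_sU-2s<\dim_k H^1(I,\TO)<U+2s.
\]
Neither coefficient of $U$ can be improved, for any $p$ and $s$. In fact both are approached by pairs of actions with the same jumps (Proposition \ref{sharp}). The theorem also has a form without error terms, and in that form the two bounds may coincide.

The proof starts from the method of S.~Sen \cite{Sen}, who computed $H^1$ for cyclic groups by using elements that are moved as little as possible by the group. For a general group this leads to $s$ integers $r_1,\dots,r_s$. The main step is a lower bound for them, obtained by taking approximate $p$-th roots of an invariant uniformizer. The quality of these roots is governed by the indices of inseparability of M.~Fried \cite{Fr} and V.~Heiermann \cite{He}. Theorem \ref{equality} says exactly when this lower bound is attained, and so gives closed formulas for a class of actions that includes non-abelian ones.

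Section \ref{prelim} fixes notation and section \ref{local} contains the local results. In section \ref{global} we return to curves. We find the exact dimension for the Lehr-Matignon curves, which was left open in \cite{Ko}. We also show that two actions of the same group, with the same ramification filtration, can have tangent spaces whose dimensions are arbitrarily far apart. Thus no formula in terms of the filtered group can replace the bounds.

\section{Deformations and Ramification}\label{prelim}

\subsection{The tangent space}
Let $\varphi:X\to Y=X/G$ be the quotient map. For each branch point $y$ let $I_y$ be the inertia group at a point above it. By \cite[\S3]{BM} there is an exact sequence
\begin{equation}\label{locglob}
0\to H^1(Y,\varphi_*^G\T_X)\to H^1(X,G,\T_X)\to\bigoplus_y H^1(I_y,\TO)\to0 .
\end{equation}

Until section \ref{global} we work at one point. Let $\O=k[[t]]$, with maximal ideal $\m$, fraction field $L$ and valuation $v$. We write $v_p$ for the $p$-adic valuation of integers. Let $I$ be a finite group of $k$-automorphisms of $\O$, and let $P$ be its normal Sylow $p$-subgroup. Write $|P|=p^s$ and $|I|=e=np^s$, and assume $s\geq1$. Let $d$ be the exponent of the different of $L/L^I$. If $x$ is a uniformizer of $L^I$, then $\frac{d}{dx}$ is invariant and $v(\frac{dx}{dt})=d$. Hence
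\begin{equation}\label{TOmod}
\TO=\m^d\tfrac{d}{dx}\cong\m^d\quad\text{as $I$-modules.}
\end{equation}

\subsection{The jumps of the ramification filtration}
We use the standard facts of \cite[Ch.~IV]{Se}. For $\sigma\in P$ put
\[
\eta_\sigma=\frac{\sigma t}{t}-1,\qquad b(\sigma)=v(\eta_\sigma),
\]
so that $v(\eta_\sigma-\eta_\tau)=b(\sigma^{-1}\tau)$. The ramification groups are $P_b=\{\sigma:b(\sigma)\geq b\}$. The coefficient of $t^b$ in $\eta_\sigma$ is a homomorphism $\theta_b:P_b\to k$ with kernel $P_{b+1}$.

Refine the filtration to a chain of subgroups
\[
P=H_0\supset H_1\supset\cdots\supset H_s=\{1\},\qquad [P:H_j]=p^j.
\]
On $H_{j-1}\setminus H_j$ the function $b(\sigma)$ takes a constant value $b_j$. The numbers $b_1\leq\cdots\leq b_s$ are the lower jumps with multiplicity, and they are prime to $p$. Let $h$ be the number of $j$ with $b_j=b_1$, and put $\lambda=\theta_{b_1}$. The image of $\lambda:P\to k$ has $p^h$ elements.

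Put $D_0=0$ and
\[
D_j=\sum_{i=1}^j(p-1)p^{j-i}b_i,\qquad w_j=D_{j-1}+b_j,\qquad \ell_j=\frac{D_j+b_1}{p}.
\]
These numbers satisfy
\begin{equation}\label{rec}
D_j=pD_{j-1}+(p-1)b_j=D_{j-1}+(p-1)w_j,\qquad \ell_j=w_j-\frac{b_j-b_1}{p}.
\end{equation}
Let $S$ be a set of representatives for the left cosets of $H_j$. For $i\leq j$ it has $(p-1)p^{j-i}$ elements in $H_{i-1}\setminus H_i$. Therefore
\begin{equation}\label{transv}
\sum_{\sigma\in S\setminus H_j}b(\sigma)=D_j,\qquad
\sum_{\sigma\in P}\min\{b(\sigma),b_j\}=p^{s-j}(D_j+b_j).
\end{equation}
The formulas of Herbrand and Hilbert now read
\begin{equation}\label{HH}
u_j=\frac{w_j}{np^{j-1}},\qquad d=e-1+D_s .
\end{equation}
We will also use the normalized wild part of the different,
\begin{equation}\label{delta}
\delta=\frac{d-e+1}{e}=\Big(1-\frac1p\Big)\sum_{j=1}^s\frac{b_j}{np^{j-1}}.
\end{equation}

Finally, let $\gamma_j\in k$ be the coefficient of $T^{p^{s-j}}$ in
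\[
\prod_{\sigma\in P_{b_j}}\big(T-\theta_{b_j}(\sigma)\big).
\]
If $j=s$ or $b_j<b_{j+1}$, then $0$ is a root of multiplicity exactly $p^{s-j}$, and so $\gamma_j\neq0$.

\subsection{The action in terms of power series}
To $x=\sum a_it^i\in L^*$ we attach the series
\[
\Phi_x(T)=x^{-1}\sum_i a_it^i(1+T)^i-1\in T\O[[T]].
\]
The map $x\mapsto1+\Phi_x$ is multiplicative, and $\Phi_x\equiv0\bmod\m^l$ if $x\in1+\m^l$. Moreover
\[
\Phi_x(\eta_\sigma)=\frac{\sigma x}{x}-1,\qquad
\Phi_x'(0)=\frac tx\frac{dx}{dt},\qquad
\Phi_x\equiv(1+T)^{v(x)}-1\bmod\m .
\]
In particular
\begin{equation}\label{first}
\frac{\sigma x}{x}-1\equiv v(x)\lambda(\sigma)t^{b_1}\bmod\m^{b_1+1}.
\end{equation}

For a subset $S\subset P$ let $W=\prod_{\sigma\in S}(T-\eta_\sigma)$. Weierstrass division gives $\Phi_x=QW+R$, with $Q\in\O[[T]]$, $R\in\O[T]$ and $\deg R<|S|$. By Lagrange interpolation,
\begin{equation}\label{lagrange}
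R(T)=\sum_{\sigma\in S}\frac{\sigma x/x-1}{W'(\eta_\sigma)}\cdot\frac{W(T)}{T-\eta_\sigma}.
\end{equation}
If $S=H$ is a subgroup and $x$ is a uniformizer of $L^H$, then $R=0$ and $\Phi_x\equiv T^{|H|}\equiv W\bmod\m$. In this case
\begin{equation}\label{factor}
\Phi_x=Q\prod_{\sigma\in H}(T-\eta_\sigma),\qquad Q\equiv1\bmod\m .
\end{equation}
This is a form of the argument in \cite[IV, Prop.~3]{Se}.

\section{Computing $H^1(I,\m^a)$}\label{local}

\subsection{Almost invariant elements}
For $x\in L^*$ and $1\leq j\leq s$ we define
\[
\Delta(x)=\min_{\sigma\in P}v\Big(\frac{\sigma x}{x}-1\Big),\qquad
r_j=\sup\{\Delta(x):v(x)=p^{j-1}\}.
\]

\begin{lemma}\label{easy}
We have $b_j\leq r_j\leq w_j$. For every integer $m$ with $v_p(m)=j-1$, the maximum of $\Delta$ on the elements of valuation $m$ is $r_j$.
\end{lemma}
\begin{proof}
Let $S_0$ be a set of representatives for the left cosets of $H_{j-1}$, with $1\in S_0$. The element $x=\prod_{\tau\in S_0}\tau t$ has valuation $p^{j-1}$. For $\sigma\in P$, the quotient $\sigma x/x$ is a product of conjugates of elements $\rho t/t$ with $\rho\in H_{j-1}$. Hence $\Delta(x)\geq b_j$.

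Now let $x$ be any element of valuation $p^{j-1}$. Choose $\tau\in H_{j-1}\setminus H_j$ and apply (\ref{lagrange}) to $S=S_0\cup\{\tau\}$. Modulo $\m$ we have $\Phi_x\equiv T^{p^{j-1}}$ and $W\equiv T^{p^{j-1}+1}$. So the coefficient of $T^{p^{j-1}}$ in $R$, namely
\[
\sum_{\sigma\in S}\frac{\sigma x/x-1}{W'(\eta_\sigma)},
\]
is a unit. By (\ref{transv}) we have $v(W'(\eta_\tau))=D_{j-1}+b_j=w_j$, and for $\sigma\in S_0$ we have $v(W'(\eta_\sigma))=D_{j-1}+b(\sigma^{-1}\tau)\leq w_j$. Thus some numerator has valuation at most $w_j$, and $r_j\leq w_j$.

For $r\geq1$ the elements with $\Delta(x)\geq r$ form a subgroup of $L^*$ containing $(L^P)^*$. Their valuations form a subgroup of $\Z$ containing $p^s$. Such a subgroup contains $m$ if and only if it contains $\gcd(m,p^s)$. This proves the last assertion.
\end{proof}

For an integer $a$ and a real number $r\geq0$ put
\[
N_j(a,r)=\#\{m\in\Z:\ a-r\leq m<a,\ \ n\mid m,\ \ v_p(m)=j-1\}.
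\]
This is the number of integers prime to $p$ in a half-open interval of length $r/(np^{j-1})$. Hence
\begin{equation}\label{round}
\Big|N_j(a,r)-\Big(1-\frac1p\Big)\frac{r}{np^{j-1}}\Big|<2 .
\end{equation}

\begin{pro}\label{count}
For every $a\in\Z$ we have $\dim_kH^1(I,\m^a)=\sum_{j=1}^sN_j(a,r_j)$.
\end{pro}
\begin{proof}
Since $H^1(P,L)=0$, there is an $I/P$-equivariant isomorphism $H^1(P,\m^a)\cong\mathcal Z/\mathcal B$, where
\[
\mathcal Z=\{x\in L:\sigma x-x\in\m^a\text{ for all }\sigma\in P\},\qquad \mathcal B=L^P+\m^a .
\]
Let $m<a$. If $p^s\mid m$, then both spaces contain an element of valuation $m$. If $v_p(m)=j-1<s$, then $\mathcal B$ contains none, and by Lemma \ref{easy} the space $\mathcal Z$ contains one exactly when $m+r_j\geq a$. So the nonzero graded pieces of the valuation filtration on $\mathcal Z/\mathcal B$ are the lines $\m^m/\m^{m+1}$ with $v_p(m)=j-1$ and $a-r_j\leq m<a$, for $1\leq j\leq s$.

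The group $I/P$ acts on $\m^m/\m^{m+1}$ by the $m$-th power of a character of order $n$. As $p\nmid n$, taking $I/P$-invariants is exact and $H^1(I,\m^a)=H^1(P,\m^a)^{I/P}$. The formula follows.
\end{proof}

\subsection{Approximate roots of an invariant uniformizer}
The ratio $w_j/b_j$ can be as large as $p^{j-1}$, so we need a second lower bound. Let $\pi$ be a uniformizer of $L^P$. Starting from $x_{s+1}=\pi$, define $x_j$ and $z_j$ for $j=s,\dots,1$ by
\[
x_{j+1}=x_j^p+z_j,
\]
where $z_j$ is the sum of those terms in the $t$-expansion of $x_{j+1}$ whose exponents are prime to $p$. Then $v(x_j)=p^{j-1}$.

The next lemma is a version of the relation between indices of inseparability and ramification jumps \cite{Fr,He}. We prove it in the form we need.

\begin{lemma}\label{insep}
We have $v(z_j)\geq p^j+D_j$, with equality if and only if $\gamma_j\neq0$.
\end{lemma}
\begin{proof}
We use descending induction on $j$. The series $x_{j+1}$ and $z_j$ have the same derivative, and $v(t\,dz_j/dt)=v(z_j)$. Therefore
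\begin{equation}\label{zder}
v(z_j)=p^j+v\big(\Phi_{x_{j+1}}'(0)\big).
\end{equation}
Put $q=p^{s-j}$, and let $C$ be the coefficient of $T^q$ in $\Phi_\pi$. We have
\[
\pi=x_{j+1}^q+\sum_{i=j+1}^sz_i^{p^{s-i}} .
\]
By the induction hypothesis and (\ref{rec}), the $i$-th term of the sum has valuation at least $p^s+p^{s-i}D_i>p^s+qD_j$. It follows that $\Phi_\pi\equiv\Phi_{x_{j+1}}^q\bmod\m^{qD_j+1}$, and so
\begin{equation}\label{Ccong}
C\equiv\Phi_{x_{j+1}}'(0)^q\bmod\m^{qD_j+1}.
\end{equation}

Next apply (\ref{factor}) to $\pi$ and replace $T$ by $t^{b_j}T$. By the second formula in (\ref{transv}), there is a constant $c\in k^*$ such that
\[
t^{-q(D_j+b_j)}\Phi_\pi(t^{b_j}T)\equiv c\prod_{\sigma\in P_{b_j}}\big(T-\theta_{b_j}(\sigma)\big)\bmod\m .
\]
The coefficients of $T^q$ give $t^{-qD_j}C\equiv c\gamma_j\bmod\m$. Together with (\ref{zder}) and (\ref{Ccong}), this proves the lemma.
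\end{proof}

\begin{pro}\label{root}
We have $r_j\geq\Delta(x_j)\geq\ell_j$ for all $j$. Suppose that $j>h$. If $\gamma_j=0$, then $\Delta(x_j)>\ell_j$. If $\gamma_j\neq0$, then there is $c\in k^*$ such that
\[
\frac{\sigma x_j}{x_j}-1\equiv c\,\lambda(\sigma)^{1/p}\,t^{\ell_j}\bmod\m^{\ell_j+1}\qquad\text{for all }\sigma\in P.
\]
\end{pro}
\begin{proof}
We use descending induction again, with the identity
\[
\Big(\frac{\sigma x_j}{x_j}-1\Big)^p=\frac{\sigma x_{j+1}-x_{j+1}}{x_j^p}-\frac{\sigma z_j-z_j}{x_j^p}.
\]
The first term on the right vanishes for $j=s$. For $j<s$ its valuation is at least
\[
\ell_{j+1}=D_j+\frac{(p-1)b_{j+1}+b_1}{p}\geq D_j+b_1=p\ell_j,
\]
and the inequality is strict if $j>h$. By (\ref{first}) and Lemma \ref{insep}, the second term also has valuation at least $D_j+b_1$. Thus $\Delta(x_j)\geq\ell_j$.

If $\gamma_j=0$, the second term has valuation greater than $p\ell_j$. If $\gamma_j\neq0$, its coefficient of $t^{p\ell_j}$ is $\lambda(\sigma)$ times a nonzero constant, because $v(z_j)$ is prime to $p$. Taking $p$-th roots gives the remaining assertions.
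\end{proof}

\subsection{The main estimate}
The two lower bounds complement each other, since $b_j+p\ell_j=pw_j+b_1$. This already gives
\[
\frac{p}{p+1}\,w_j<r_j\leq w_j .
\]
To obtain the best constant for the sum, we let the weights depend on $j$.

\begin{lemma}\label{weights}
We have $\displaystyle\sum_{j=1}^s\frac{\max\{b_j,\ell_j\}}{p^{j-1}}\geq c_s\sum_{j=1}^s\frac{w_j}{p^{j-1}}$.
\end{lemma}
\begin{proof}
Write $c=c_s=(p+p^{1-s})/(p+1)$ and $\delta_j=D_j/p^j$. By (\ref{rec}),
\[
A_j:=\frac{b_j}{p^{j-1}}=\frac{p(\delta_j-\delta_{j-1})}{p-1},\qquad
B_j:=\frac{\ell_j}{p^{j-1}}=\delta_j+\frac{b_1}{p^j},\qquad
\frac{w_j}{p^{j-1}}=\frac{p\delta_j-\delta_{j-1}}{p-1}.
\]
We have $A_1=B_1$, and $0\leq c-p^{1-j}\leq1$ for $j\geq2$. So for all $j$,
\[
\max\{A_j,B_j\}\geq(1-c)A_j+cB_j+p^{1-j}(A_j-B_j).
\]
Summation over $j$ gives
\begin{gather*}
\sum_jA_j=\frac{p\,\delta_s}{p-1},\qquad
\sum_jB_j=\sum_j\delta_j+\frac{1-p^{-s}}{p-1}\,b_1,\\
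\sum_jp^{1-j}(A_j-B_j)=\frac{p^{1-s}\delta_s}{p-1}-b_1\sum_jp^{1-2j}
=\frac{p^{1-s}\delta_s}{p-1}-c\,\frac{1-p^{-s}}{p-1}\,b_1 .
\end{gather*}
The multiples of $b_1$ cancel, and $(1-c)p+p^{1-s}=c$. We obtain
\[
\sum_j\max\{A_j,B_j\}\geq c\Big(\sum_j\delta_j+\frac{\delta_s}{p-1}\Big)=c\sum_j\frac{w_j}{p^{j-1}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $I$ be any finite group of $k$-automorphisms of $k[[t]]$, with Sylow $p$-subgroup of order $p^s>1$. Then
\begin{equation}\label{exactbounds}
\sum_{j=1}^sN_j\big(d,\max\{b_j,\ell_j\}\big)\leq\dim_kH^1(I,\TO)\leq\sum_{j=1}^sN_j(d,w_j).
\end{equation}
Consequently, with $U$, $c_s$ and $\delta$ as in (\ref{Uc}) and (\ref{delta}),
\begin{equation}\label{mainbounds}
\max\Big\{c_sU,\ U-\frac\delta p\Big\}-2s<\dim_kH^1(I,\TO)<U+2s .
\end{equation}
The same bounds hold for every $H^1(I,\m^a)$, with $a$ in place of $d$ in (\ref{exactbounds}).
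\end{theorem}
\begin{proof}
Lemma \ref{easy} and Proposition \ref{root} give $\max\{b_j,\ell_j\}\leq r_j\leq w_j$. So (\ref{exactbounds}) follows from (\ref{TOmod}) and Proposition \ref{count}. Now apply (\ref{round}) to each summand. The upper bound in (\ref{mainbounds}) follows from (\ref{HH}). The lower bound with $c_sU$ follows from Lemma \ref{weights}. The one with $U-\delta/p$ follows from $\ell_j>w_j-b_j/p$ and (\ref{delta}).
\end{proof}

\subsection{Cases of equality}
Suppose we are given elements $y_1,\dots,y_s$ with $v(y_j)=p^{j-1}$. Put $R_j=\Delta(y_j)$, and let $\lambda_j(\sigma)$ be the coefficient of $t^{R_j}$ in $\sigma y_j/y_j-1$. For $M\in\Z$ put
\[
J_M=\{j:\ 1\leq j\leq s,\ \ v_p(M-R_j)=j-1\}.
\]
Two indices $i<j$ lie in a common set $J_M$ if and only if $v_p(R_j-R_i)=i-1$. In that case one may take $M=R_j+p^{j-1}$.

\begin{lemma}\label{indep}
We have $r_j=R_j$ for all $j$ if and only if, for every $M$, the functions $\lambda_j:P\to k$ with $j\in J_M$ are linearly independent over $k$.
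\end{lemma}
\begin{proof}
Put $\varepsilon_m=\pi^{m/p^s}$ if $p^s\mid m$, and $\varepsilon_m=y_j^{m/p^{j-1}}$ if $v_p(m)=j-1<s$. Then $v(\varepsilon_m)=m$. In the first case $\varepsilon_m$ is invariant. In the second case
\[
\sigma\varepsilon_m-\varepsilon_m\equiv\alpha_m\lambda_j(\sigma)t^{m+R_j}\bmod\m^{m+R_j+1},\qquad\alpha_m\in k^*.
\]

Assume independence, and let $v(x)=p^{j-1}$. Write $x=\sum_{m\geq v(x)}a_m\varepsilon_m$ with $a_m\in k$. Let $M$ be the least of the numbers $m+R_{v_p(m)+1}$ with $a_m\neq0$ and $p^s\nmid m$. Then $M\leq v(x)+R_j$. The coefficient of $t^M$ in $\sigma x-x$ is a nontrivial linear combination of the $\lambda_i(\sigma)$ with $i\in J_M$, so it is nonzero for some $\sigma$. Thus $\Delta(x)\leq R_j$.

Conversely, a linear relation gives a nonzero element $x=\sum_{j\in J_M}a_j\varepsilon_{M-R_j}$ with $v(\sigma x-x)>M$ for all $\sigma$. The numbers $M-R_j$ with $j\in J_M$ are distinct, so $v(x)=M-R_j$ for one such $j$. By Lemma \ref{easy} we get $r_j\geq\Delta(x)>R_j$.
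\end{proof}

\begin{theorem}\label{equality}
We have $r_j=\ell_j$ for all $j$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\gamma_j\neq0$ for all $j>h$;
\item[(b)] $v_p(D_j-D_i)\neq i$ for $h\leq i<j\leq s$.
\end{enumerate}
In that case $\dim_kH^1(I,\TO)=\sum_jN_j(d,\ell_j)$. Condition {\rm(a)} always holds if the jumps after the first have multiplicity one.
\end{theorem}
\begin{proof}
Condition (a) is necessary by Proposition \ref{root}, so we assume it. For $j\leq h$ take $y_j=t^{p^{j-1}}$. Then $R_j=p^{j-1}b_1=\ell_j$ and $\lambda_j=\lambda^{p^{j-1}}$. For $j>h$ take $y_j=x_j$. Then $R_j=\ell_j$, and $\lambda_j$ is a nonzero multiple of $\lambda^{1/p}$. Since $p(\ell_j-\ell_i)=D_j-D_i$, condition (b) says that no set $J_M$ contains two indices $\geq h$.

Suppose (b) holds. Up to scalars, the family $(\lambda_j)_{j\in J_M}$ is then part of one of the two families
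\[
\lambda,\lambda^p,\dots,\lambda^{p^{h-1}}\qquad\text{and}\qquad\lambda^{1/p},\lambda,\dots,\lambda^{p^{h-2}},
\]
each with $h$ members. Both are linearly independent, because a nonzero polynomial of degree at most $p^{h-1}$ cannot have $p^h$ roots. Lemma \ref{indep} gives $r_j=\ell_j$.

Suppose instead that some $J_M$ contains $i$ and $j$ with $h\leq i<j$. If $i>h$, then $\lambda_i$ and $\lambda_j$ are proportional. If $i=h$, then $J_M$ also contains every $l<h$, because
\[
M-\ell_l=(M-\ell_h)+(p^{h-1}-p^{l-1})b_1 .
\]
We then have $h+1$ functions in the $h$-dimensional space $\mathrm{Hom}(P/H_h,k)$. In both cases there is a linear relation, and Lemma \ref{indep} shows that some $r_l$ exceeds $\ell_l$.
\end{proof}

We will use the classical formula of Schmid for cyclic extensions of $k((\pi))$, see \cite{Ga}. Every cyclic extension of degree $p^s$ is given by a Witt vector whose $i$-th component is either zero or has a pole of order $m_i$ prime to $p$, the first component being nonzero. Its upper jumps are $u_j=\max_{i\leq j}p^{j-i}m_i$, where zero components are omitted. In particular $u_{j+1}\geq pu_j$.

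\begin{pro}\label{sharp}
Fix $p$ and $s$. For each positive integer $N$ prime to $p$, there are a cyclic group $P_N$ and an elementary abelian group $P_N'$ of order $p^s$, acting on $k[[t]]$ with the same jumps, such that as $N\to\infty$
\[
U\to\infty,\qquad\frac{\dim_kH^1(P_N,\TO)}{U}\to c_s,\qquad\frac{\dim_kH^1(P_N',\TO)}{U}\to1 .
\]
\end{pro}
\begin{proof}
If $P=\langle\sigma\rangle$ is cyclic, we take Sen's elements $y_j=\prod_{0\leq i<p^{j-1}}\sigma^it$. Here $\sigma y_j/y_j=\sigma^{p^{j-1}}t/t$, so $R_j=b_j$. The Hasse-Arf theorem gives $p^i\mid b_j-b_i$ for $i<j$. Hence each $J_M$ has at most one element, and $r_j=b_j$.

If $P$ is elementary abelian, let $H$ be a complement of $H_{j-1}$ and let $y$ be a uniformizer of $L^H$. Then $v(y)=p^{j-1}$. By (\ref{factor}) and (\ref{transv}),
\[
v\Big(\frac{\sigma y}{y}-1\Big)=\sum_{\rho\in H}b(\sigma^{-1}\rho)\geq D_{j-1}+b_j\qquad(\sigma\in P),
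\]
and so $r_j=w_j$.

Put $u_1=N$ and $u_{j+1}=pu_j+1$. Use the elements $\pi^{-u_1},\dots,\pi^{-u_s}$ first as the components of a Witt vector, and then as the right hand sides of $s$ Artin-Schreier equations. This gives $P_N$ and $P_N'$, both with upper jumps $u_j$. By (\ref{round}) the two dimensions differ from $\delta$ and from $U$, respectively, by less than $2s$. Finally $u_j/N\to p^{j-1}$, so
\[
\frac UN\to\frac{p^s-1}{p},\qquad
\frac\delta N=\frac{p-1}{p^sN}\sum_jp^{j-1}u_j\to\frac{p^{2s}-1}{(p+1)p^s}=c_s\,\frac{p^s-1}{p}.\qedhere
\]
\end{proof}

For the groups $P_N$ the quotient $(U-\dim_kH^1(P_N,\TO))/\delta$ tends to $(p^{s-1}-1)/(p^s+1)$. So the coefficient $1/p$ in (\ref{mainbounds}) is also the best one that is independent of $s$.

\section{Global Computations}\label{global}

We attach the subscript $y$ to the local invariants at a branch point $y$ of $X\to Y$.

\begin{theorem}\label{globalthm}
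Let $X$ have genus at least $2$, and let $G$ be any group of automorphisms of $X$. Then
\[
\dim_kH^1(X,G,\T_X)=3g_Y-3+\sum_y\lc\frac{d_y}{e_y}\rc+\sum_{y\ \mathrm{wild}}\dim_kH^1(I_y,\TO),
\]
and each term of the last sum satisfies (\ref{exactbounds}) and (\ref{mainbounds}).
\end{theorem}
\begin{proof}
The first term of (\ref{locglob}) is computed as in \cite[\S3]{Ko}. By (\ref{TOmod}) we have $\varphi_*^G\T_X=\T_Y(-\sum_y\lceil d_y/e_y\rceil y)$. This sheaf has no global sections, since $\T_X$ has none, so the Riemann-Roch theorem gives the dimension of its $H^1$. Tame points have no local cohomology, and Theorem \ref{main} applies at the wild points.
\end{proof}

Every action of a $p$-group on $k[[t]]$ comes from a Galois cover of $\mathbb P^1$ that is totally ramified above $\infty$ and unramified elsewhere \cite{Ha}. So the actions of Proposition \ref{sharp}, and those of example 3 below, occur on curves.

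\subsection{Examples}

\mbox{}\\
{\bf 1. Fermat curves.}
Let $q\geq3$ be a power of $p$, let $X$ be the Fermat curve of degree $q+1$, and let $G$ be its automorphism group. The case $q=p\geq5$ of the next statement is \cite[Prop.~3.2]{Ko}.

\begin{pro}
We have $H^1(X,G,\T_X)=0$.
\end{pro}
\begin{proof}
We use the ramification data recalled in \cite[\S3.1]{Ko}. The quotient is rational, with one tame and one wild branch point. At the wild point $n=q^2-1$ and $|P|=q^3$, the group $P_2=P_{q+1}$ has order $q$, and $P_{q+2}=\{1\}$. Thus $d=n(q^3+q+1)-1$ and $\lceil d/e\rceil=2$. Also $w_j=p^{j-1}$ if $p^j\leq q^2$, and $w_j=p^{j-1}(1+1/q)$ otherwise.

Let $m=nm'<d$ with $v_p(m')=j-1<s$. Then $m'\leq q^3+q$ and $m'\neq q^3$. If $m'>q^3$, then $p^{j-1}\leq q$, and $d-m\geq q^2-2>q\geq w_j$. If $m'<q^3$, then $d-m>np^{j-1}>w_j$. So the upper bound in (\ref{exactbounds}) is zero, and Theorem \ref{globalthm} gives the dimension $-3+2+1=0$.
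\end{proof}

\noindent{\bf 2. Lehr-Matignon curves.}
Let $q=p^f$ with $f\geq1$, and let $X$ be the curve
\[
y^p-y=x^{1+q}+\sum_{i=0}^{f-1}a_ix^{1+p^i},\qquad a_i\in k.
\]
We assume that its genus $g=(p-1)q/2$ is at least $2$. Let $G$ be the wild inertia group of $\mathrm{Aut}(X)$ at infinity. It has order $pq^2$, and it is an extension of a group of translations of the $x$-line by $\Z/p\Z$ \cite{LM}. The lower jumps are $1$, with multiplicity $2f$, and $q+1$. When all $a_i$ vanish, the estimate of \cite[\S3.1]{Ko} for the local term is
\[
f+1\leq\dim_kH^1(G,\TO)\leq f+2+p^{f-1}.
\]

\begin{pro}
For all values of the $a_i$,
\[
\dim_kH^1(X,G,\T_X)=\dim_kH^1(G,\TO)=
\begin{cases}
f+1&\text{if }p\geq5,\\
f&\text{if }p=3\text{ or }q=4,\\
f-1&\text{if }p=2\text{ and }q\geq8.
\end{cases}
\]
\end{pro}
\begin{proof}
The quotient is rational with one branch point, and $d=2pq^2+2g-2$. Hence $\lceil d/e\rceil=3$, which gives the first equality.

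Here $h=2f$ and $s=2f+1$, and $D_s-D_h=(p-1)(q^2+q)$ has $p$-adic valuation $f\neq h$. By Theorem \ref{equality},
\[
r_j=p^{j-1}\quad(j\leq2f),\qquad r_s=q^2+\frac{2g}{p}.
\]
The interval $[d-p^{j-1},d)$ contains exactly one multiple of $p^{j-1}$. It is counted by $N_j(d,p^{j-1})$ if and only if the digit of $p^{j-1}$ in the base $p$ expansion of $d-1$ is nonzero. Since $0<2g-3<q^2$, the indices $j\leq2f$ contribute the number of nonzero digits of
\[
2g-3=(p-2)q+(q-3).
\]
This number is $f+1$ for $p\geq5$, it is $f$ for $p=3$, and it is $f-1$ for $p=2$.

Since $r_s<2q^2$, the only integer that $N_s(d,r_s)$ can count is $(2p-1)q^2$. It is counted if and only if $2g-2\leq2g/p$. This happens only for $q=4$.
\end{proof}

\noindent{\bf 3. Two actions with the same filtration.}
Condition (a) of Theorem \ref{equality} is not determined by the filtered group. This has the following consequence.

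\begin{pro}
For every $p$ and every positive integer $N$ prime to $p$, there are two actions of $P=(\Z/p^2\Z)^2$ on $k[[t]]$ with the same ramification filtration, for which the dimensions of $H^1(P,\TO)$ differ by more than $(p-1)N/p^3-2$.
\end{pro}
\begin{proof}
Let $E_1=k((y_1))$ be the cyclic extension of $k((\pi))$ given by the Witt vector $(\pi^{-1},0)$. Its upper jumps are $1,p$ and its lower jumps are $1,p^2-p+1$. Write $\pi=F(y_1)$. For $\beta\in k\setminus\F_p$, define a second cyclic extension $E_2=k((y_2))$ by $\pi=\beta F(y_2)$, and let $L=E_1E_2$.

The subextensions of degree $p$ in $E_1$ and $E_2$ have Artin-Schreier classes $1/\pi$ and $\beta/\pi$. Hence $L$ has group $P=\langle\sigma\rangle\times\langle\tau\rangle\cong(\Z/p^2\Z)^2$. We choose the generators so that $\sigma$ fixes $E_2$, $\tau$ fixes $E_1$, and they act on $y_1$ and $y_2$ by the same power series. Every character of order $p$ has upper jump $1$. The highest upper jump of a character of order $p^2$ is at most $p$, as this holds for $E_1$ and $E_2$, and it is at least $p$ by Schmid's formula. So for every $\beta$ the filtration is $P\supset\langle\sigma^p,\tau^p\rangle\supset\{1\}$, with upper jumps $1,1,p,p$. We have $h=2$, $w_3=p^3$ and $w_4=p^4$, so condition (b) holds. Also $\gamma_4\neq0$.

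To decide whether $\gamma_3$ vanishes, let $A,B,A',B'$ be the leading terms of $\eta_\sigma,\eta_\tau,\eta_{\sigma^p},\eta_{\tau^p}$. By (\ref{factor}), the leading terms of $\sigma y_1/y_1-1$ and $\sigma^py_1/y_1-1$ are
\[
(A^p-AB^{p-1})^p\qquad\text{and}\qquad-B^{p(p-1)}\big(A'^p-A'B'^{p-1}\big).
\]
Those of $\tau y_2/y_2-1$ and $\tau^py_2/y_2-1$ are obtained by exchanging the letters $A$ and $B$. Let $\kappa\in k$ be the residue of $y_1/y_2$, so that $\kappa^{p^2}=\beta$. Dividing corresponding leading terms, and using the lower jumps of $E_1$ and $E_2$, we find
\[
\kappa=(-A/B)^p,\qquad\kappa^{p^2-p+1}=(B/A)^{p(p-1)}(-A'/B').
\]
Therefore $-A'/B'=\kappa^{p^2}=\beta$, and the image of $\theta_{b_3}$ is a scalar multiple of $\F_p+\F_p\beta$. The elements of $\F_p+\F_p\beta$ are the roots of
\[
(T^p-T)^p-(\beta^p-\beta)^{p-1}(T^p-T).
\]
So $\gamma_3=0$ if and only if $(\beta^p-\beta)^{p-1}=-1$, that is, if and only if $\beta\in\F_{p^2}$. In that case Proposition \ref{root} gives $r_3\geq\ell_3+1$, since $\ell_3=p^3-p^2+p$ is an integer.

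Now extend the action to $k((t^{1/N}))$ by $\rho(t^{1/N})=t^{1/N}(1+\eta_\rho)^{1/N}$. This multiplies $b_j$, $D_j$ and $\ell_j$ by $N$, and it does not affect conditions (a) and (b). On elements of $L$ it multiplies both $v$ and $\Delta$ by $N$. By Lemma \ref{easy} it therefore multiplies each $r_j$ by at least $N$. For the extended action we have $r_j=\ell_j$ for all $j$ if $\beta\notin\F_{p^2}$. If $\beta\in\F_{p^2}\setminus\F_p$, we have $r_j\geq\ell_j$ for all $j$ and $r_3\geq\ell_3+N$. Proposition \ref{count} and (\ref{round}) complete the proof.
\end{proof}

\noindent{\bf Comparison with the work of Cornelissen-Kato.}
Let $p\geq5$ and suppose that all $b_j$ are equal to $1$. Then $\ell_j=w_j=p^{j-1}$, so the two sides of (\ref{exactbounds}) agree. Here $d=e+p^s-2$ and $n\mid p^s-1$. We have to count the multiples of $n$ among the numbers
\[
e+p^s-3,\qquad e+p^s-p^i\quad(1\leq i<s).
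\]
The result is $s$ if $n\leq2$, and $s/\nu-1$ if $n>2$, where $\nu$ is the order of $p$ modulo $n$. This recovers the computation of \cite{CK}. For $n=1$ the dimension exceeds $U$ by $s/p$, so an error term linear in $s$ is needed in (\ref{mainbounds}).

\medskip
\noindent{\bf Comparison with the work of R. Pries.}
At the end of \cite{Ko} it is proposed to compare the tangent space with the moduli space $\mathcal M$ of equiramified deformations constructed in \cite{Pr}. For an abelian $p$-group $P$ the $u_j$ are integers, and Pries shows that $\dim\mathcal M=\sum_j(u_j-\lfloor u_j/p\rfloor)$. Among $u_j$ consecutive integers, at most $u_j-\lfloor u_j/p\rfloor$ are prime to $p$. Also $\dim\mathcal M<U+s$. Hence Theorem \ref{main} gives, for every abelian $p$-group,
\[
c_s\dim\mathcal M-3s<\dim_kH^1(P,\TO)\leq\dim\mathcal M .
\]
By Proposition \ref{sharp}, both coefficients of $\dim\mathcal M$ are optimal.

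\end{document}
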